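\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tcut}{t_{\mathrm{cut}}}
\newcommand{\tcon}{t_{\mathrm{con}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Synthesis on a Radial Grushin Space by Minimal Displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Albert's optimal synthesis for the Grushin-type structure on $\R^3$ spanned by $\partial_x$, $\partial_y$ and $r^\alpha\partial_z$, where $r$ is the distance to the vertical axis and $\alpha>1$. Over one radial period a geodesic advances by a screw motion. We show that no point is moved a shorter distance by this screw motion, so the geodesic minimizes for the whole period. The cut times, the cut locus and the cut-conjugate points follow without a Hadamard-type covering argument and without tracking a Jacobian along geodesics. The one analytic ingredient, monotonicity of the apsidal angle, is derived from Rolle's theorem and a contour integral. We also give a short proof of the synthesis from singular points for general profiles.
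\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $r=\sqrt{x^2+y^2}$, and equip $\R^3$ with the Carnot--Carath\'eodory distance $d_{CC}$ of the frame
\[
    X=\partial_x,\qquad Y=\partial_y,\qquad Z_f=f(r)\partial_z .
\]
As in \cite{Albert}, the profile $f$ is taken from the class $\mathfrak F$ of functions such that
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
    \item $f$ is continuous on $[0,\infty)$, positive and $C^2$ on $(0,\infty)$, and $f(0)=0$;
    \item $A(r):=f(r)f'(r)/r$ has a finite limit as $r\downarrow0$;
    \item\label{A3} $f(r)\to+\infty$ as $r\to+\infty$;
    \item\label{A4} the elasticity $\eta(r):=rf'(r)/f(r)$ is nonincreasing.
\end{enumerate}
Together \ref{A3} and \ref{A4} force $f'>0$ on $(0,\infty)$. Points of the axis $\Sigma=\{r=0\}$ are called \emph{singular}, and all others \emph{Riemannian}. The problem of optimal synthesis asks how long each geodesic from a given point remains minimizing, and where it ceases to be so.

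The problem has been solved for the Grushin plane and its power-law variants \cite{ABB,Borza}, and in every dimension for the linear profile $f(r)=r$ \cite{AlbertBorza}. Albert \cite{Albert} solved it in the present setting from singular points for all $f\in\mathfrak F$, and from Riemannian points for $f(r)=r^\alpha$, $\alpha>1$. The latter is the main theorem of that paper: the cut time is the radial period $P$, and the cut locus consists of two tongues on the cylinder through the initial point. We reprove both results in full, as Theorems~\ref{thm:singular} and~\ref{thm:main}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{Albert}, which uses the extended Hadamard technique \cite[Chapter 13]{ABB}. It excludes conjugate points before time $P$ by following the Jacobian of the exponential map through the radial turns, with separate computations for four classes of covectors. It then shows that earlier returns to the cylinder miss the tongues, that the exponential map is proper, and that the complement of the tongues is simply connected. Monotonicity of the apsidal angle is imported from Rojas \cite{Rojas}, who relies on Schaaf's criterion \cite{Schaaf} and a duality between power laws.

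All of these verifications can be avoided by \emph{freeing the initial point}. A geodesic $\gamma$ satisfies $\gamma(P)=S\gamma(0)$ for a screw motion $S$ about $\Sigma$. Consider a shortest curve joining any point $q$ to $Sq$. Since $q$ is free, this curve is a geodesic which matches its own $S$-translate to first order, and it follows that it runs through exactly one radial period. The angle and height of $S$ then determine its length, which must be $P$. So $\gamma$ minimizes on $[0,P]$, and the absence of earlier conjugate points is a consequence. The argument needs the apsidal angle to be monotone, and we prove this directly in Proposition~\ref{prop:apsidal}.

Several ingredients are borrowed. The reduced energy \eqref{eq:J}, the Maxwell symmetries, the virial identity in \eqref{eq:radial}, the rescaled profile in Section~\ref{sec:singular} and most of the notation come from \cite{Albert}. That minimal displacement of an isometry produces an invariant geodesic is a classical principle; see Ozols \cite{Ozols} and Grove \cite{Grove}. After scaling and a change of gauge, our free-endpoint problem is that of minimizing $\|u'+i\beta u\|_{L^2}/\|u\|_{L^{2\alpha}}$ over periodic functions $u$, for a constant $\beta$. This was studied by Nazarov and Scheglova \cite{NS}; see also \cite{DELL}. They identify the minimizer through the monotonicity of the same apsidal integral, which they prove by a different computation, and that step of Proposition~\ref{prop:optimal} parallels theirs. What we add is the reduction of the synthesis to this problem and the convexity proof of monotonicity. No result of the cited papers is assumed below.

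\section{Preliminaries}

Write points as $(\xi,z)\in\C\times\R$, let $\xi\cdot\zeta=\operatorname{Re}(\bar\xi\zeta)$, and put $\Phi(\xi)=f(|\xi|)^2$. This is a $C^1$ function with $\nabla\Phi(\xi)=2A(|\xi|)\xi$. A $W^{1,2}$ curve is \emph{admissible} if $\dot\xi=u_1+iu_2$ and $\dot z=f(r)u_3$ for some $u\in L^2$. Its \emph{length} is $\int|u|\dd t$, where we take $u_3=0$ on $\Sigma$, and $d_{CC}$ is the infimum of lengths. As usual, nonconstant admissible curves can be reparametrized by constant speed. The \emph{screw motions}
\[
    S_{\theta,h}(\xi,z):=(e^{i\theta}\xi,\,z+h)
\]
preserve length.

By a \emph{geodesic} we mean a nonconstant solution of Hamilton's equations
\begin{equation}\label{eq:geo}
    \ddot\xi=-\tfrac12w^2\,\nabla\Phi(\xi),\qquad \dot z=w\,\Phi(\xi),\qquad w\in\R\text{ constant}.
\end{equation}
Its \emph{initial covector} is $\lambda=(\dot\xi(0),w)$. The squared speed $2E=|\dot\xi|^2+w^2\Phi(\xi)$ is conserved, so geodesics exist for all time. Those with $w=0$ are horizontal lines. They minimize forever, because projection to $\C$ does not increase length.

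For $\xi\in W^{1,2}([0,T];\C)$ and $h\in\R$, define the \emph{reduced energy}
\begin{equation}\label{eq:J}
    \mathcal J(\xi):=\int_0^T|\dot\xi|^2\dd t+\frac{h^2}{I(\xi)},
    \qquad I(\xi):=\int_0^T\Phi(\xi)\dd t .
\end{equation}
The quotient is read as $0$ if $h=0$, and as $+\infty$ if $h\neq0=I(\xi)$.

\begin{lemma}\label{lem:min}
Consider either of the following families of admissible curves:
\begin{enumerate}[label=\textnormal{(\alph*)}]
    \item those joining two given distinct points, whose heights differ by $h$;
    \item those joining some point $q$ to $S_{\theta,h}q$, where $\theta\notin2\pi\mathbb Z$ and $h\neq0$ are given.
\end{enumerate}
The family has a shortest member. Any shortest member, parametrized by constant speed on $[0,T]$, is a geodesic, and its projection $\xi$ minimizes $\mathcal J$ under the corresponding boundary condition. In case \textnormal{(b)} we also have $\dot\xi(T)=e^{i\theta}\dot\xi(0)$.
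\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the shortest members with constant speed are exactly the minimizers of $\int_0^T|u|^2\dd t$. Applying Cauchy--Schwarz to $h=\int f(r)u_3\dd t$ shows that, for fixed $\xi$, the least value of this energy is $\mathcal J(\xi)$. When finite, it is attained only for $\dot z=w\Phi(\xi)$ with $w=h/I(\xi)$ (and $w=0$ if $h=0$). So we must minimize $\mathcal J$, either with fixed ends or subject to $\xi(T)=e^{i\theta}\xi(0)$.

In the second case $|e^{i\theta}-1|\,|\xi(0)|\le\sqrt T\|\dot\xi\|_{L^2}$. In both cases, therefore, a minimizing sequence is bounded in $W^{1,2}$. A subsequence converges weakly and uniformly, and its limit is a minimizer. At any minimizer the first variation gives
\[
    \int_0^T\Bigl(\dot\xi\cdot\dot\zeta-\tfrac12w^2\,\nabla\Phi(\xi)\cdot\zeta\Bigr)\dd t=0
\]
for all $\zeta$ vanishing at both ends. Hence $\xi\in C^2$ and \eqref{eq:geo} holds. In case (b) every $\zeta$ with $\zeta(T)=e^{i\theta}\zeta(0)$ is allowed, and integration by parts gives $\dot\xi(T)=e^{i\theta}\dot\xi(0)$.
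\end{proof}

\begin{corollary}\label{cor:corner}
If two unit-speed geodesics from the same point meet at time $T$ with different velocities, then neither minimizes beyond $T$.
\end{corollary}

\begin{proof}
Otherwise, following one up to time $T$ and the other afterwards would give a unit-speed minimizer which is not $C^1$.
\end{proof}

\section{Optimal Synthesis at Singular Points}\label{sec:singular}

\begin{definition}
The \emph{cut time} $\tcut(\gamma)$ of a geodesic is the supremum of the $T$ for which $\gamma|_{[0,T]}$ minimizes length. The \emph{cut locus} $\Cut(q_0)$ is the set of points $\gamma(\tcut(\gamma))$ with $\gamma(0)=q_0$ and $\tcut(\gamma)<+\infty$.
\end{definition}

\begin{theorem}[Albert \cite{Albert}]\label{thm:singular}
Let $f\in\mathfrak F$, and let $\gamma$ be a geodesic of energy $E$ starting at $q_0=(0,z_0)\in\Sigma$. If $w=0$, then $\tcut(\gamma)=+\infty$. If $w\neq0$, then
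\[
    \tcut(\gamma)=P:=2\int_0^{r_*}\frac{\dd r}{\sqrt{2E-w^2f(r)^2}},
    \qquad\text{where } f(r_*)=\frac{\sqrt{2E}}{|w|},
\]
and $\gamma(P)$ is a point of $\Sigma$ joined to $q_0$ by infinitely many minimizing geodesics. Furthermore, $\Cut(q_0)=\Sigma\setminus\{q_0\}$.
\end{theorem}

\begin{proof}
We may assume that $w\ne0$ and, after rescaling time, that $2E=1$. Since $\xi$ solves the linear equation $\ddot\xi=-w^2A(r(t))\xi$ with $\xi(0)=0$, we have $\xi(t)=\rho(t)\dot\xi(0)$ with $\rho$ real and $\dot\rho^2=1-w^2f(|\rho|)^2$. Thus $\rho$ rises to $r_*$, turns there because $f'(r_*)>0$, and first returns to $0$ at time $P$. Call $\gamma|_{[0,P]}$ an \emph{arch}. Its rotations about $\Sigma$ have the same endpoints and distinct final velocities, so $\tcut\le P$ by Corollary~\ref{cor:corner}.

The height gained along the arch is
\[
    2w\int_0^{r_*}\frac{f(r)^2\dd r}{\sqrt{1-w^2f(r)^2}}
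    =2\sgn(w)\,r_*f(r_*)\int_0^1\frac{R(s)^2\dd s}{\sqrt{1-R(s)^2}},
\]
where
\[
    R(s):=\frac{f(r_*s)}{f(r_*)}=\exp\Bigl(-\int_s^1\eta(r_*v)\,\frac{\mathrm dv}{v}\Bigr).
\]
By \ref{A4}, $R(s)$ is nondecreasing in $r_*$, so the absolute height is strictly increasing in $r_*$. An arch is therefore determined up to rotation by its endpoint.

Now let $q\in\Sigma\setminus\{q_0\}$. By Lemma~\ref{lem:min} there is a minimizing geodesic from $q_0$ to $q$. It has $w\neq0$ and cannot continue past its first return to $\Sigma$, so it is an arch. Hence $q$ is the endpoint of an arch, and every arch ending at $q$ minimizes.
\end{proof}

\section{The Power Law Family}

From now on $f(r)=r^\alpha$ with $\alpha>1$, and geodesics have unit speed unless stated otherwise. Since $\Phi=|\xi|^{2\alpha}$ is $C^2$, solutions of \eqref{eq:geo} are unique and depend in a $C^1$ way on their initial data, even when they cross $\Sigma$. For a Riemannian point $q_0=(r_0e^{i\theta_0},z_0)$, let $\Exp(\lambda)$ be the position at time $1$ of the solution from $q_0$ with arbitrary initial covector $\lambda$. The geodesic with covector $\lambda$ is then $t\mapsto\Exp(t\lambda)$. Its \emph{first conjugate time} $\tcon$ is the infimum of the $t>0$ for which $t\lambda$ is a critical point of $\Exp$.

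\medskip
\noindent\textbf{Outline of the proof:}
In this section we compute the screw motion performed over one radial period $P$, and show that its angle is a strictly monotone function of a single scale-invariant parameter. Section~\ref{sec:conj} proves $\tcut\le P$ and decides when $P$ is a conjugate time. Section~\ref{sec:displacement} proves $\tcut\ge P$ by minimizing the displacement of the screw motion.

\subsection{Scaled radial dynamics}
We use the momentum coordinates $(L,K,w)$, where $L=\xi(0)\cdot\dot\xi(0)=r_0\dot r(0)$ and $K=\operatorname{Im}(\bar\xi\dot\xi)=r^2\dot\theta$ is the conserved angular momentum. The unit covectors at $q_0$ form the ellipsoid $L^2+K^2+r_0^{2\alpha+2}w^2=r_0^2$. For $w\neq0$ put
\[
    \kappa:=|K|\,|w|^{1/\alpha},\qquad
    \sigma(t):=|w|^{2/\alpha}r(t)^2,\qquad
    G(\sigma):=\sigma-\sigma^{\alpha+1}-\kappa^2 .
\]
From $(\xi\cdot\dot\xi)^2+K^2=r^2|\dot\xi|^2$, $|\dot\xi|^2=1-\sigma^\alpha$ and \eqref{eq:geo} we obtain
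\begin{equation}\label{eq:radial}
    (\xi\cdot\dot\xi)^2=|w|^{-2/\alpha}G(\sigma),
    \qquad
    \frac{\mathrm d}{\mathrm dt}(\xi\cdot\dot\xi)=G'(\sigma)=1-(\alpha+1)w\dot z .
\end{equation}
The function $G$ is strictly concave, with its maximum at $\sigma_c=(\alpha+1)^{-1/\alpha}$. Hence $0\le\kappa\le\kappa_c$, where $\kappa_c^2=\alpha\sigma_c/(\alpha+1)$. Let $\sigma_-\le\sigma_+$ be the zeros of $G$ in $[0,\infty)$; they depend continuously on $\kappa$.

If $\kappa=\kappa_c$, then $\sigma\equiv\sigma_c$ and the geodesic is called \emph{circular}. Otherwise the zeros are simple. As $\dot\sigma=2|w|^{2/\alpha}\,\xi\cdot\dot\xi$, the function $\sigma(t)$ then oscillates between them, with least period
\begin{equation}\label{eq:P}
    P=|w|^{-1/\alpha}p(\kappa),\qquad
    p(\kappa):=\int_{\sigma_-}^{\sigma_+}\frac{\dd\sigma}{\sqrt G}.
\end{equation}
For $\kappa>0$, the absolute angle swept during one period, twice the \emph{apsidal angle}, is
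\begin{equation}\label{eq:omega}
    \omega(\kappa):=\int_{\sigma_-}^{\sigma_+}\frac{\kappa\dd\sigma}{\sigma\sqrt G}.
\end{equation}
For $\kappa=0$, the curve $\xi$ moves on a line through the origin and crosses the origin once per period, so we set $\omega(0):=\pi$. The functions $p$ and $\omega$ are the $p_\alpha$ and $\omega_\alpha$ of \cite{Albert}.

To remove the singularities of these integrals, put
\[
    N(\sigma):=(\sigma-\sigma_-)(\sigma_+-\sigma),\qquad g:=N/G .
\]
Then $1/g$ is the second divided difference of the strictly convex $C^2$ function $\sigma^{\alpha+1}$ at the nodes $\sigma_-,\sigma,\sigma_+$. So $g$ is positive and jointly continuous in $(\kappa,\sigma)\in[0,\kappa_c]\times[0,\infty)$. The substitution $\sigma=\sigma_-\cos^2\phi+\sigma_+\sin^2\phi$ turns $\mathrm d\sigma/\sqrt G$ into $2\sqrt g\dd\phi$ on $[0,\pi/2]$. It follows that $p$ is continuous on $[0,\kappa_c]$ and $\omega$ on $(0,\kappa_c]$, once we set
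\begin{equation}\label{eq:limits}
    p(\kappa_c)=\pi\sqrt{\frac{2\sigma_c}{\alpha}},\qquad
    \omega(\kappa_c)=\frac{\kappa_c\,p(\kappa_c)}{\sigma_c}=\frac{2\pi}{\sqrt{2(\alpha+1)}}=:\omega_c ;
\end{equation}
here we used $g(\sigma_c)=2\sigma_c/\alpha$ at $\kappa=\kappa_c$. We define $P$ by \eqref{eq:P} for circular geodesics as well. They sweep the angle $|K|P/r^2=\omega_c$ in that time.

Integrating the second identity in \eqref{eq:radial} over $[0,P]$ gives the height gained. Thus, for every geodesic with $w\neq0$,
\begin{equation}\label{eq:screw}
    \gamma(P)=S_{\Theta,h}\gamma(0),\qquad
    \Theta=\pm\omega(\kappa),\qquad
    h=\frac{P}{(\alpha+1)w}=\frac{\sgn(w)\,p(\kappa)}{(\alpha+1)|w|^{1+1/\alpha}},
\end{equation}
where $\pm$ is the sign of $K$, and is immaterial when $K=0$.

For unit covectors at $q_0$ with $w\ne0$, the \emph{full-period endpoint map} is $\mathcal R(\lambda):=\Exp(P\lambda)$. It takes values in the cylinder $\{r=r_0\}$ and depends only on $(K,w)$. Where $L\neq0$, the continuous function $P$ solves $r(P)=r_0$ with $\dot r(P)=L/r_0\neq0$. By the implicit function theorem, $P$ and $\mathcal R$ are $C^1$ there, including at $K=0$.

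\subsection{Apsidal angles}

\begin{proposition}\label{prop:apsidal}
The function $\omega$ is $C^1$ on $[0,\kappa_c)$, and $\omega'<0$ there. In particular, it maps $[0,\kappa_c]$ homeomorphically onto $[\omega_c,\pi]$.
\end{proposition}

\begin{proof}
Let $0<\kappa<\kappa_c$. Then $g$ is analytic on $(0,\infty)$, and it tends to $0$ at infinity because $\alpha>1$.

\emph{Step 1: $g$ is strictly convex and decreasing.}
Suppose that $g''(\sigma_0)=0$ for some $\sigma_0>0$, and let $l(\sigma)=c_0+c_1\sigma$ be the tangent line to $g$ at $\sigma_0$. The function $N-lG=(g-l)G$ has at least five positive zeros counted with multiplicity: $\sigma_-$, $\sigma_+$, and $\sigma_0$ three times. By Rolle's theorem, its third derivative
\[
    \alpha(\alpha+1)\,\sigma^{\alpha-2}\bigl((\alpha-1)c_0+(\alpha+2)c_1\sigma\bigr)
\]
has at least two. This forces $c_0=c_1=0$, although $l(\sigma_0)=g(\sigma_0)>0$. So $g''$ has no zeros. A positive function tending to $0$ at infinity cannot be concave. Hence $g''>0$, and then $g$ is decreasing.

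\emph{Step 2: $\omega'(\kappa)<0$.}
Let $\sqrt N$ be the branch on $\C\setminus[\sigma_-,\sigma_+]$ which is positive on the upper side of the slit, and put $\sqrt G=\sqrt N/\sqrt g$ near the slit. Integrating over a tight clockwise loop around the slit, we have $\omega=\frac12\oint\kappa\,\sigma^{-1}G^{-1/2}\dd\sigma$, and the same loop serves for nearby $\kappa$. Since $(G+\kappa^2)/\sigma=(\alpha+G')/(\alpha+1)$ and $G'G^{-3/2}\dd\sigma$ is exact,
\[
    \omega'(\kappa)=\frac12\oint\frac{G+\kappa^2}{\sigma\,G^{3/2}}\dd\sigma
    =\frac{\alpha}{2(\alpha+1)}\oint\frac{g^{3/2}}{N^{3/2}}\dd\sigma .
\]
Let $m$ be the affine function which agrees with $g^{3/2}$ at $\sigma_\pm$. Then $\oint mN^{-3/2}\dd\sigma=0$, because the integrand is holomorphic off the slit and is $O(|\sigma|^{-2})$ at infinity. After subtracting this integral, only inverse square root singularities remain, and the loop can be collapsed onto the slit:
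\begin{equation}\label{eq:derivative}
    -\omega'(\kappa)=\frac{\alpha}{\alpha+1}\int_{\sigma_-}^{\sigma_+}\frac{m-g^{3/2}}{N^{3/2}}\dd\sigma .
\end{equation}
By Step 1, $g^{3/2}$ is strictly convex and so lies below its chord $m$. The right side is therefore positive.

\emph{Step 3: the endpoint $\kappa=0$.}
Since $g$ decreases from $g(0)=\sigma_-\sigma_+/\kappa^2$,
\[
    0<\omega(\kappa)<\sqrt{\sigma_-\sigma_+}\int_{\sigma_-}^{\sigma_+}\frac{\dd\sigma}{\sigma\sqrt N}=\pi .
\]
Take $r_0=1/2$, $w=1$, $L>0$ and $K=\kappa$ small. As $\mathcal R$ is $C^1$, the function $e^{i\omega(\kappa)}$ is $C^1$ up to $\kappa=0$. Because $0<\omega\le\pi$, the same is true of $\omega$. Now let $\kappa\downarrow0$ in \eqref{eq:derivative}. The integrands converge on $(0,1)$ to the nonnegative continuous integrand built from $g=(1-\sigma)/(1-\sigma^\alpha)$. This limit is not identically zero, since $g^{3/2}$ has slope $-3/2$ at $0$ while $m$ has slope $\alpha^{-3/2}-1$. Fatou's lemma gives $-\omega'(0)>0$.
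\end{proof}

\section{Conjugate-Time Analysis}\label{sec:conj}

The first lemma is Jacobi's necessary condition. We include the usual second variation argument, applied to $\mathcal J$, because our geodesics may cross $\Sigma$.

\begin{lemma}\label{lem:jacobi}
Every geodesic from $q_0$ satisfies $\tcut\le\tcon$.
\end{lemma}

\begin{proof}
Suppose that the geodesic with covector $\lambda$ minimizes on $[0,T]$, and that $\tau\lambda$ is a critical point of $\Exp$ with $0<\tau<T$. Put $I_t=\int_0^t\Phi(\xi)$. Then $0<I_\tau<I_T$, since the zeros of $\xi$ are isolated. Linearizing \eqref{eq:geo}, we find a nonzero variation $(\zeta,c)$ of $(\xi,w)$ with
\[
    \ddot\zeta=-\tfrac12w^2D^2\Phi(\xi)\zeta-wc\,\nabla\Phi(\xi),\qquad
    \zeta(0)=\zeta(\tau)=0,\qquad
    cI_\tau+w\int_0^\tau\nabla\Phi(\xi)\cdot\zeta=0 .
\]
By Lemma~\ref{lem:min}, half the second variation of $\mathcal J$ at $\xi$, namely
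\[
    B(v)=\int_0^T\Bigl(|\dot v|^2-\tfrac12w^2D^2\Phi(\xi)v\cdot v\Bigr)
    +\frac1{I_T}\Bigl(w\int_0^T\nabla\Phi(\xi)\cdot v\Bigr)^2,
\]
is nonnegative on $W^{1,2}_0([0,T];\C)$. Let $v=\zeta$ on $[0,\tau]$ and $v=0$ on $[\tau,T]$. Integration by parts gives $B(v)=-c^2I_\tau(1-I_\tau/I_T)$, so $c=0$ and $v$ minimizes $B$. The Euler--Lagrange equation of $B$ then shows that $v$ is $C^1$. Hence $\zeta(\tau)=\dot\zeta(\tau)=0$, and so $\zeta\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\lambda=(L,K,w)$ be a unit covector at $q_0$ with $w\neq0$. Then $\tcut\le P$, and $P\lambda$ is a critical point of $\Exp$ if and only if $L=0$.
\end{proposition}

\begin{proof}
Suppose that $L\neq0$. By \eqref{eq:screw}, the geodesics with covectors $(\pm L,K,w)$ meet at time $P$, and their radial velocities there are $\pm L/r_0$. Corollary~\ref{cor:corner} gives $\tcut\le P$.

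Near $\lambda$, use $k=K|w|^{1/\alpha}$ and $w$ as coordinates on the ellipsoid of unit covectors. By \eqref{eq:screw}, the angular component of $\mathcal R$ depends only on $k$, with derivative $\omega'(|k|)\neq0$, and the vertical component has nonzero derivative in $w$. So $d\mathcal R$ maps onto the tangent plane of the cylinder. The range of $d\Exp$ at $P\lambda$ contains this plane and also the transverse vector $\dot\gamma(P)$. Thus $P\lambda$ is not critical.

If $L=0$, approximate $\lambda$ by pairs of unit covectors $(\pm L_n,K_n,w_n)$ with $L_n\neq0$. Each pair has a common image under $\mathcal R$, and $P$ is continuous, so $\Exp$ is not injective in any neighborhood of $P\lambda$. By the inverse function theorem $P\lambda$ is critical, and Lemma~\ref{lem:jacobi} gives $\tcut\le P$.
\end{proof}

\section{The Minimal Displacement Argument}\label{sec:displacement}

\begin{proposition}\label{prop:optimal}
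Every geodesic $\gamma$ with $w\neq0$ minimizes on $[0,P]$.
\end{proposition}

\begin{proof}
Let $S=S_{\Theta,h}$ be the screw motion in \eqref{eq:screw}. Then $h\neq0$, and $\omega_c\le|\Theta|\le\pi$ by Proposition~\ref{prop:apsidal}. Lemma~\ref{lem:min}(b) provides a unit-speed geodesic $\tilde\gamma|_{[0,T]}$ which is shortest among all curves joining some point $q$ to $Sq$. We mark its parameters with tildes; note that $\tilde w\neq0$ since $h\ne0$. As $T\le d_{CC}(\gamma(0),\gamma(P))$, it suffices to show that $T=P$.

By the last assertion of Lemma~\ref{lem:min}, the geodesics $\tilde\gamma(T+\cdot)$ and $S\tilde\gamma$ have the same initial data. Hence
\begin{equation}\label{eq:invariant}
    \tilde\gamma(t+T)=S\tilde\gamma(t)\qquad\text{for all }t .
\end{equation}
Every arc of $\tilde\gamma$ of length $T$ thus solves the same minimization problem, and we may assume that $\tilde\gamma(0)\notin\Sigma$. The arc minimizes between its own endpoints, so $T\le\tilde P$ by Proposition~\ref{prop:upper}.

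In fact $T=\tilde P$. If $\tilde\gamma$ is not circular, this holds because $T$ is a period of its radius, by \eqref{eq:invariant}. If it is circular, then it sweeps the angle $\omega_cT/\tilde P$ in time $T$, and this angle must be at least $|\Theta|\ge\omega_c$.

Comparing \eqref{eq:invariant} with \eqref{eq:screw} for $\tilde\gamma$ now gives $\cos\omega(\tilde\kappa)=\cos\omega(\kappa)$ and $\tilde h=h$. The first equality and Proposition~\ref{prop:apsidal} yield $\tilde\kappa=\kappa$. The second then yields $\tilde w=w$. By \eqref{eq:P}, $T=\tilde P=P$.
\end{proof}

We can now read off the synthesis. In the statement, points are written in cylindrical coordinates $(r,\theta,z)$, and
\[
    a(\kappa):=\sqrt{\sigma_-},\qquad b(\kappa):=\sqrt{\sigma_+},\qquad
    \pi_\alpha:=p(0)=2\int_0^1\frac{\dd s}{\sqrt{1-s^{2\alpha}}}.
\]
A cut point is \emph{cut-conjugate} if it is reached by a minimizing geodesic with $\tcut=\tcon$.

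\begin{theorem}[Albert \cite{Albert}]\label{thm:main}
Let $f(r)=r^\alpha$ with $\alpha>1$, and let $q_0=(r_0,\theta_0,z_0)$ with $r_0>0$. The unit-speed geodesic from $q_0$ with covector $(L,K,w)$ has the following properties.
\begin{enumerate}
    \item If $w=0$, then $\tcut=\tcon=+\infty$.

    \item If $w\neq0$, then $\tcut=P$. For a circular geodesic $P=2\pi r_0/\sqrt{2\alpha}$. Otherwise
    \[
        P=2\int_{r_-}^{r_+}\frac{\dd r}{\sqrt{1-K^2/r^2-w^2r^{2\alpha}}},
    \]
    where $r_-<r_+$ are the extreme values of $r$. For $K=0$ these are $0$ and $|w|^{-1/\alpha}$.

    \item If $w\neq0$, then $\tcon=P$ when $L=0$, and $\tcon>P$ when $L\neq0$.
\end{enumerate}
The cut locus of $q_0$ is described as follows.
\begin{enumerate}[resume]
    \item It lies in the cylinder $\{r=r_0\}$ and has two connected components, the tongue
    \[
        \mathcal C_+=\Bigl\{\Bigl(r_0,\ \theta_0\pm\omega(\kappa),\ z_0+\frac{r_0^{\alpha+1}p(\kappa)}{(\alpha+1)s^{\alpha+1}}\Bigr):
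        0\le\kappa\le\kappa_c,\ a(\kappa)\le s\le b(\kappa),\ s>0\Bigr\}
    \]
    and its mirror image $\mathcal C_-$ in the plane $z=z_0$. On the antipodal meridian $\theta=\theta_0+\pi$ it consists of the two rays $|z-z_0|\ge\pi_\alpha r_0^{\alpha+1}/(\alpha+1)$.

    \item The boundary of $\mathcal C_+\cup\mathcal C_-$ relative to the cylinder is the set of cut points of the geodesics with $L=0$, and it is exactly the set of cut-conjugate points. The upper and lower boundary branches of $\mathcal C_+$ meet at the circular endpoints
    \[
        \Bigl(r_0,\ \theta_0\pm\omega_c,\ z_0+\frac{2\pi r_0^{\alpha+1}}{\sqrt{2\alpha(\alpha+1)}}\Bigr),
    \]
    and those of $\mathcal C_-$ meet at the mirror images of these points.
\end{enumerate}
\end{theorem}

\begin{proof}
Horizontal lines minimize forever, so (1) follows from Lemma~\ref{lem:jacobi}. Propositions~\ref{prop:upper} and~\ref{prop:optimal} give $\tcut=P$, and the formulas in (2) restate \eqref{eq:P} and \eqref{eq:limits}. Lemma~\ref{lem:jacobi} then gives $\tcon\ge P$. The critical set of $\Exp$ is closed, so equality holds exactly when $P\lambda$ is critical. By Proposition~\ref{prop:upper} this means $L=0$, which proves (3).

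By (1) and (2), $\Cut(q_0)$ is the image of $\mathcal R$. Put $s=r_0|w|^{1/\alpha}>0$. The unit-speed condition reads $L^2=|w|^{-2/\alpha}G(s^2)$. So the pairs $(\kappa,s)$ that occur are those with $a(\kappa)\le s\le b(\kappa)$, with any signs of $K$ and $w$, and $L=0$ exactly when $s$ equals $a(\kappa)$ or $b(\kappa)$. Now \eqref{eq:screw} gives $\Cut(q_0)=\mathcal C_+\cup\mathcal C_-$. These two sets are connected and lie on opposite sides of the plane $z=z_0$. The antipodal meridian corresponds to $\kappa=0$, where $a=0$, $b=1$ and $p=\pi_\alpha$. This proves (4).

By Proposition~\ref{prop:apsidal}, $\kappa$ is a continuous function of $\theta-\theta_0\in[\omega_c,2\pi-\omega_c]$. Over this interval, $\mathcal C_+$ is the closed region between the graphs $s=b(\kappa)$ and $s=a(\kappa)$. Both are continuous, except that the upper one tends to $+\infty$ at the antipodal meridian. They meet only where $\kappa=\kappa_c$, and \eqref{eq:limits} gives the coordinates of those points. The relative boundary is the union of the two graphs, which is the image of $\{L=0,\ w>0\}$. The same holds for $\mathcal C_-$ by reflection.

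Boundary points are cut-conjugate by (3). An interior point is reached by two minimizers with different final velocities. By Corollary~\ref{cor:corner}, every minimizing geodesic from $q_0$ to that point has it as its cut point. Such a geodesic has $L\neq0$, and therefore $\tcon>\tcut$. This completes the proof of (5).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{Albert}
M.~Albert, \emph{Optimal synthesis on a radially symmetric Grushin space}, arXiv:2604.04201, 2026.

\bibitem{AlbertBorza}
M.~Albert and S.~Borza, \emph{The measure contraction property on Grushin spaces}, arXiv:2609.10208, 2026.

\bibitem{Borza}
S.~Borza, \emph{Distortion coefficients of the $\alpha$-Grushin plane}, J. Geom. Anal. \textbf{32} (2022), Paper No.~78.

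\bibitem{DELL}
J.~Dolbeault, M.~J. Esteban, A.~Laptev, and M.~Loss, \emph{Magnetic rings}, J. Math. Phys. \textbf{59} (2018), 051504.

\bibitem{Grove}
K.~Grove, \emph{Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics}, J. Differential Geometry \textbf{8} (1973), 207--223.

\bibitem{NS}
A.~I. Nazarov and A.~P. Scheglova, \emph{On the sharp constant in ``magnetic'' 1D embedding theorem}, arXiv:1712.08829, 2017.

\bibitem{Ozols}
V.~Ozols, \emph{Critical points of the displacement function of an isometry}, J. Differential Geometry \textbf{3} (1969), 411--432.

\bibitem{Rojas}
D.~Rojas, \emph{The monotonicity of the apsidal angle using the theory of potential oscillators}, Qual. Theory Dyn. Syst. \textbf{17} (2018), 631--635; arXiv:1710.08133.

\bibitem{Schaaf}
R.~Schaaf, \emph{A class of Hamiltonian systems with increasing periods}, J. Reine Angew. Math. \textbf{363} (1985), 96--109.

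\end{thebibliography}

\end{document}
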